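\documentclass[a4paper,10pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\fk}{\mathfrak}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\done}{\hfill\(\Box\)\par\medskip}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\ad}{ad}
\title{Sharp stability in Gr\"unbaum's conjecture\\ on affine invariant points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mordhorst proved Gr\"unbaum's conjecture that the affine invariant points of a convex body fill the fixed space of its affine symmetry group. We prove a quantitative version. If the affine invariant points with normalized Lipschitz constant lie within \(\eps\) of a \(k\)-dimensional affine subspace of \(\R^d\), then the body lies within \(O(\eps^{2/(\lfloor d/2\rfloor+2)})\) of a body whose fixed space has dimension at most \(k\). The exponent is optimal for all \(d\geq2\) and \(0\leq k<d\). The main tool is a version of Dirichlet's approximation theorem for arbitrary subsets of the orthogonal group.
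\end{abstract}

\section{Introduction}
Let \(\mathcal K_d\), \(d\geq2\), be the space of convex bodies in \(\R^d\) with the Hausdorff distance \(d_H\). Following B. Gr\"unbaum \cite{Gr}, a continuous map \(p:\mathcal K_d\to\R^d\) is an affine invariant point if \(p(TC)=Tp(C)\) for all bodies \(C\) and all invertible affine maps \(T\). The centroid \(g\) is an example. Write \(\fk P_d(C)\) for the set of values of all affine invariant points at \(C\), \(\Sym(C)\) for the group of affine maps preserving \(C\), and \(\fk F_d(C)\) for the fixed space of this group. Clearly \(\fk P_d(C)\subseteq\fk F_d(C)\), and Gr\"unbaum conjectured that
\begin{equation}\label{conj}
\fk P_d(C)=\fk F_d(C).
\end{equation}
P. Kuchment \cite{Ku} proved the analogue for similarities. M. Meyer, C. Sch\"utt and E. Werner \cite{MSW} settled the case \(\dim\fk P_d(C)=d-1\), and O. Mordhorst \cite{Mo} proved the conjecture in full. Other proofs are due to I. Iurchenko \cite{Iu} and N. Jonard-P\'erez \cite{JP1}, who also extended the result to proper actions of Lie groups \cite{JP2}.

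These results are qualitative. They show that exact affine relations between the invariant points are caused by symmetries. We ask whether approximate relations are caused by the symmetries of a nearby body. For this the points have to be normalized. A bound on their values is not suitable, because every interior point of \(C\) in \(\fk F_d(C)\) is the value of some \(p\) with \(p(D)\in D\) for all \(D\) (see \cite{Mo}). We therefore bound the Lipschitz constant. Let \(\Lip\) denote the Lipschitz constant on
\[
\mathcal B_d=\{D\in\mathcal K_d:\tfrac12B_2^d\subseteq D\subseteq2dB_2^d\}.
\]
By John's theorem it is enough to consider bodies with \(B_2^d\subseteq C\subseteq dB_2^d\). For these we put
\begin{align*}
\fk P^1_d(C)&=\{p(C):p\text{ an affine invariant point with }\Lip(p-g)\leq1\},\\
w_k(C)&=\inf_{\dim E=k}\ \sup_{x\in\fk P_d^1(C)}\dist(x,E),\\
\delta_k(C)&=\inf\{d_H(C,D):D\in\mathcal K_d,\ \dim\fk F_d(D)\leq k\},
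\end{align*}
where \(E\) runs through affine subspaces. Throughout, \(r=\lfloor d/2\rfloor\). Our main result is the following.

\begin{thm}\label{Main}
There is a constant \(c_d\) such that for all convex bodies with \(B_2^d\subseteq C\subseteq dB_2^d\) and all \(0\leq k<d\),
\[
\frac1{2d}\,w_k(C)\leq\delta_k(C)\leq c_d\,w_k(C)^{\frac2{r+2}}.
\]
\end{thm}
The case \(w_k(C)=0\) gives (\ref{conj}), with Lipschitz points in place of continuous ones (Corollary \ref{LipCor}). Neither exponent can be improved.

\begin{thm}\label{Sharp}
Let \(d\geq2\) and \(0\leq k<d\). For each of the two inequalities of Theorem \ref{Main} there are bodies with arbitrarily small \(w_k(C)>0\) for which it is an equality up to a factor depending only on \(d\).
\end{thm}

The upper bound comes from a statement on approximate symmetries.

\begin{thm}\label{Approx}
Let \(R,\theta>0\). There is \(c=c(d,R,\theta)\) such that for every convex body \(K\subseteq RB_2^d\) and every \(0<\eps\leq1\) there is a closed subgroup \(H\subseteq O(d)\) with the following properties. Every \(U\in O(d)\) with \(d_H(UK,K)\leq\eps\) lies within \(\theta\) of \(H\) in the operator norm, and some \(H\)-invariant convex body lies within \(c\,\eps^{2/(r+2)}\) of \(K\).
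\end{thm}

The number \(r\) enters as the rank of \(O(d)\). For \(A\subseteq O(d)\) let \(A^n\) be the set of products of \(n\) elements of \(A\), and let \([A]_\rho\) be the closed \(\rho\)-neighbourhood of \(A\) in \(O(d)\). We call \(A\) symmetric if it is compact, contains the identity \(I\) and is closed under inversion.

\begin{thm}\label{Dirichlet}
Let \(\theta>0\). There is an integer \(c=c(d,\theta)\) such that for every symmetric \(S\subseteq O(d)\) and every \(0<\eta\leq1\) there is a closed subgroup \(H\subseteq O(d)\) with
\[
S\subseteq[H]_\theta\quad\text{and}\quad H\subseteq[S^{cn}]_{c\eta},\qquad\text{where }n=\lceil\eta^{-r}\rceil.
\]
\end{thm}
For \(S=\{I,U,U^{-1}\}\) this follows from Dirichlet's theorem on simultaneous approximation. The point is that non-commuting generators do not need longer words. The proof uses compactness, so we do not obtain explicit values for the constants \(c\) and \(c_d\).

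\subsection{Organisation of the paper}
Section 2 collects notation and quoted results. In Section 3 we deduce Theorems \ref{Approx} and \ref{Main} from Theorem \ref{Dirichlet}. Section 4 contains lemmas on subgroups of \(O(d)\), which are used in Section 5 to prove Theorem \ref{Dirichlet}. The extremal bodies of Theorem \ref{Sharp} are constructed in Section 6.

\section{Preliminaries}
For \(D\in\mathcal K_d\) let \(A_D\) be the positive square root of the covariance matrix of the uniform distribution on \(D\), and put \(\tilde D=A_D^{-1}(D-g(D))\). On \(\mathcal B_d\) the volume of the symmetric difference of two bodies is \(O(d_H)\). Hence \(g(D)\), \(A_D^{\pm1}\) and \(\tilde D\) are bounded Lipschitz functions of \(D\in\mathcal B_d\). If the invertible affine map \(T\) has linear part \(L\), then
\begin{equation}\label{iso}
U=A_{TD}^{-1}LA_D\in O(d)\quad\text{and}\quad\widetilde{TD}=U\tilde D.
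\end{equation}
In particular \(\Sym(\tilde D)\subseteq O(d)\).

For a continuous function \(F\) on the unit sphere of a euclidean space \(W\), put \(\St(F)=\dim W\int\xi F(\xi)\,\mathrm d\xi\). All integrals over spheres and groups use the invariant probability measure. The map \(\St\) commutes with orthogonal maps, and \(\|\St(F)\|\leq\dim W\|F\|_\infty\). If \(F\) is the support function of a compact convex set, then \(\St(F)\) is its Steiner point and belongs to the set \cite{Sch}.

We write \(G=O(d)\) and \(\fk g\) for its Lie algebra. On matrices \(\|\cdot\|\) is the operator norm, and orthogonality in \(\fk g\) refers to an invariant scalar product. The adjoint action is written \(h\cdot X=hXh^{-1}\). The identity component of a closed subgroup \(M\) is \(M^0\) and its Lie algebra is \(\fk m\). The commutator subgroup of \(M^0\) is closed, connected and semisimple, and we call it the semisimple part of \(M\). Besides textbook Lie theory we use the following results.
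\begin{itemize}
\item[(F1)] (Pigeonhole principle.) In a fixed compact Lie group of dimension \(m\), every element has a \(q\)-th power within \(\eta\) of the identity, with \(1\leq q=O(\eta^{-m})\).
\item[(F2)] Every closed subgroup of a compact Lie group is the stabilizer of a vector in a finite-dimensional orthogonal representation \cite[Chapter 0]{Br}.
\item[(F3)] Every element of a compact connected semisimple Lie group is a commutator \cite{Go1}.
\item[(F4)] Let \(\mathcal T\) be a bounded set of operators on a finite-dimensional normed space such that, for all \(j\), every product of \(j\) of them has spectral radius at most \(a^j\). If \(b>a\) and \(j\) is large, then all these products have norm at most \(b^j\) \cite{BW}.
\item[(F5)] Let \(\sigma:\fk n\to\fk l\) be a homomorphism of finite-dimensional real Lie algebras, with \(\fk n\) semisimple. For every Lie bracket close to that of \(\fk l\) there is a homomorphism into the perturbed algebra which is close to \(\sigma\). Every homomorphism \(\fk n\to\fk l\) close to \(\sigma\) is conjugate to \(\sigma\) by a group element close to the identity. These are the stability and rigidity theorems of Nijenhuis and Richardson (see \cite{CSS}); their hypotheses \(H^2(\fk n,\fk l)=0\) and \(H^1(\fk n,\fk l)=0\) hold by Whitehead's lemmas.
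\item[(F6)] Every finite sequence in the unit ball of an \(m\)-dimensional normed space can be given signs such that all partial sums have norm at most \(2m\) \cite{BG}.
\end{itemize}
The next lemma is the averaging step of Grove, Karcher and Ruh \cite{GKR} and Kazhdan \cite{Ka}.

\begin{lem}\label{Average}
Let \(H\subseteq G\) be a closed subgroup and \(h\mapsto X_h\in\fk g\) a Borel map on \(H\) with \(X_h=O(\rho)\). Put
\[
a_h=e^{X_h}h,\quad Z_{h,h'}=X_h+h\cdot X_{h'}-X_{hh'},\quad Z_h=\int_HZ_{h,h'}\,\mathrm dh',\quad Y=\int_HX_h\,\mathrm dh.
\]
Then, with constants independent of \(H\),
\[
e^{Z_{h,h'}}=a_ha_{h'}a_{hh'}^{-1}+O(\rho^2)\quad\text{and}\quad e^Yhe^{-Y}=e^{-Z_h}a_h+O(\rho^2).
\]
\end{lem}
\textit{Proof.} Use \(Z_h=X_h+h\cdot Y-Y\) and the rule \(e^Xh\,e^{X'}h'=e^{X+h\cdot X'}hh'+O(\rho^2)\) for \(X,X'=O(\rho)\). \done

In both applications, errors of order \(\rho^2\) in \(a_h\) are harmless. So \(X_h\) may be taken constant on the pieces of a finite Borel partition of mesh \(\rho^2\), which ensures measurability.

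\section{Proof of the stability theorem}
In this section we assume Theorem \ref{Dirichlet}. Convexity allows us to replace its error \(\eta\) by \(\eta^2\).

\medskip
\noindent\textit{Proof of Theorem \ref{Approx}.} Put \(\eta=\eps^{1/(r+2)}\). We may assume that \(\eta\) is small, since otherwise \(H=G\) will do. The function \(\ell(U)=d_H(UK,K)\) is subadditive, invariant under inversion and \(R\)-Lipschitz. Apply Theorem \ref{Dirichlet} to \(S=\{\ell\leq\eps\}\) with \(\theta/2\), and call the resulting group \(H_1\). As \(n\eps\leq2\eta^2\), for each \(h\in H_1\) there is \(X_h=O(\eta)\) with \(\ell(e^{X_h}h)=O(\eta^2)\).

In the notation of Lemma \ref{Average} we get \(\ell(e^{Z_{h,h'}})=O(\eta^2)\). Moreover,
\[
e^{\pm Z_h}=\int_{H_1}e^{\pm Z_{h,h'}}\,\mathrm dh'+O(\eta^2).
\]
Since \(K\) is convex, it follows that \(e^{\pm Z_h}K\subseteq K+O(\eta^2)B_2^d\), that is, \(\ell(e^{-Z_h})=O(\eta^2)\). By Lemma \ref{Average}, \(\ell=O(\eta^2)\) on \(H=e^YH_1e^{-Y}\). Thus the \(H\)-invariant body \(\conv(HK)\) lies within \(O(\eta^2)\) of \(K\). Finally \(S\subseteq[H]_\theta\), because \(Y=O(\eta)\). \done

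Next we construct Lipschitz points. As in \cite{Ku,Mo} we pass to a compact group. We use the covariance matrix for this because of its Lipschitz continuity. Weighting the points \(Ux\) by how well \(UK\) fits a given body is similar to the construction in \cite{Iu}.

\begin{lem}\label{Points}
Let \(B_2^d\subseteq C\subseteq dB_2^d\) and \(0<\eps\leq1\). Let \(E\) be a linear subspace of dimension greater than \(k\). Suppose that \(\|Ux-x\|\leq\frac1{4d}\) for all unit vectors \(x\in E\) and all \(U\in G\) with \(d_H(U\tilde C,\tilde C)\leq\eps\). Then \(w_k(C)\geq c\,\eps\), where \(c=c(d)>0\).
\end{lem}
\textit{Proof.} Let \(E'\) be an affine subspace of dimension \(k\). Choose a unit vector \(x\in E\) such that \(\varphi(y)=\langle A_C^{-1}y,x\rangle\) is constant on \(E'\). For \(D\in\mathcal K_d\) put
\[
F_D(\xi)=\max_{U\in G}\Big(1-\frac{d_H(U\tilde C,\tilde D)}\eps\Big)_+\langle Ux,\xi\rangle_+,\qquad v(D)=A_D\St(F_D).
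\]
The map \(v\) is continuous and \(\Lip(v)=O(1/\eps)\). In the notation of (\ref{iso}) we have \(F_{TD}=F_D\circ U^{-1}\), and hence \(v(TD)=Lv(D)\). So \(g+tv\) is an affine invariant point for every real \(t\), and \(g(C)\pm c'\eps v(C)\in\fk P_d^1(C)\) for some \(c'=c'(d)>0\).

The hypothesis gives \(0\leq F_C(\xi)-\langle x,\xi\rangle_+\leq\frac1{4d}\). Therefore \(\|\St(F_C)-x/2\|\leq\frac14\) and \(\varphi(v(C))\geq\frac14\). Since \(\varphi\) has norm \(O(1)\), one of the two points \(g(C)\pm c'\eps v(C)\) has distance at least \(c\,\eps\) from \(E'\). \done

\noindent\textit{Proof of Theorem \ref{Main}.} For \(D\in\mathcal B_d\), the set \(\fk P_d^1(C)\) lies within \(d_H(C,D)\) of \(g(C)-g(D)+\fk F_d(D)\). This gives \(w_k(C)\leq\delta_k(C)\) if \(\delta_k(C)<\frac12\). Taking \(D=B_2^d\), we see that \(w_k(C)\) and \(\delta_k(C)\) never exceed \(d\). The left inequality follows.

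Let \(c\) be the constant of Lemma \ref{Points}. For the right inequality we may assume \(w_k(C)<c\). Take any \(\eps\) with \(w_k(C)/c<\eps\leq1\), and apply Theorem \ref{Approx} to \(K=\tilde C\) with \(\theta=\frac1{4d}\). By Lemma \ref{Points} the fixed space of \(H\) has dimension at most \(k\). If \(K'\) is the \(H\)-invariant body, then \(D=A_CK'+g(C)\) satisfies \(\dim\fk F_d(D)\leq k\) and \(d_H(C,D)=O(\eps^{2/(r+2)})\). Now let \(\eps\) decrease to \(w_k(C)/c\). \done

\begin{cor}\label{LipCor}
For every \(C\in\mathcal K_d\), each point of \(\fk F_d(C)\) is the value at \(C\) of an affine invariant point \(p\) with \(\Lip(p)<\infty\).
\end{cor}
\textit{Proof.} We may assume \(B_2^d\subseteq C\subseteq dB_2^d\). The values in question form an affine subspace of \(\fk F_d(C)\). Let \(k\) be its dimension; we may assume \(k<d\). Then \(w_k(C)=0\), so there are \(D_j\to C\) with \(\dim\fk F_d(D_j)\leq k\). Limits of symmetries of \(\tilde D_j\) are symmetries of \(\tilde C\). Hence the means of the groups \(\Sym(\tilde D_j)\), which are projections of rank at most \(k\), converge to the identity on \(\fk F_d(\tilde C)\). Thus \(\dim\fk F_d(C)\leq k\). \done

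\section{Sets close to a subgroup}
\subsection{Two lemmas on conjugation}

\begin{lem}\label{Escape}
Fix closed subgroups \(M\subseteq G_1\subseteq G\) and a vector \(v\) with stabilizer \(M\) in an orthogonal representation of \(G_1\). Let \(S\subseteq G_1\) be symmetric and \(S^n\subseteq[M]_\rho\), with \(\rho\) small. Then there is \(u\in G_1\) with
\[
u=I+O(\rho)\quad\text{and}\quad u^{-1}Su\subseteq[M]_{O(\rho/n)},
\]
such that \(uv\) is the point of \(G_1v\) nearest to some point of \(\conv(S^nv)\). The constants and the bound on \(\rho\) do not depend on \(S\) or \(n\).
\end{lem}
\textit{Proof.} Let \(F_j\) be the support function of \(\conv(S^jv)\) on the unit sphere. Then \(F_0\leq\dots\leq F_n\leq F_0+O(\rho)\), and \(F_j\circ s\leq F_{j+1}\) for \(s\in S\). So \(F=\frac1n\sum_{j=0}^{n-1}F_j\) satisfies \(F\circ s\leq F+O(\rho/n)\). Using this also for \(s^{-1}\), we get \(\|F\circ s-F\|_\infty=O(\rho/n)\). Hence \(v'=\St(F)\in\conv(S^nv)\) satisfies \(v'=v+O(\rho)\) and \(sv'=v'+O(\rho/n)\).

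Near the compact manifold \(G_1v\), the nearest point projection onto it is equivariant and Lipschitz. So the projection \(uv\) of \(v'\) satisfies the same two estimates. The claim follows, since \(G_1/M\to G_1v\) is a diffeomorphism. \done

For the rest of this section \(N\subseteq G\) is a fixed closed connected semisimple subgroup. The next lemma is a variant of the Solovay--Kitaev iteration (see \cite{DN}) in which the generators need not lie in \(N\).

\begin{lem}\label{Newton}
There is an integer \(c=c(N)\) with the following property. If \(A\) is symmetric and \(N\subseteq[A]_\rho\) with \(c\rho\leq\frac12\), then for each \(j\geq1\) there is \(u\in G\) with \(\|u-I\|\leq2c\rho\) and
\[
uNu^{-1}\subseteq[A^{c^j}]_{(c\rho)^{2^j}}.
\]
\end{lem}
\textit{Proof.} By iteration it suffices to find \(u=I+O(\rho)\) with \(uNu^{-1}\subseteq[A^{O(1)}]_{O(\rho^2)}\). Let \(V\subseteq\fk g\) be the orthogonal complement of the \(N\)-fixed vectors. Call \(X\in V\) cheap if \(X=O(\rho)\) and \(e^X\in[A^{O(1)}]_{O(\rho^2)}\). Sums and negatives of cheap vectors are cheap. So are their images under \(N\), as one sees by conjugating with elements of \(A\). These operations increase the constants, but we use them only a bounded number of times.

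We claim that convex combinations of cheap vectors are cheap. Let \(B\) be the span of the operators \(h-\mathrm{id}\), \(h\in N\), on \(V\). The mean of \(N\) vanishes on \(V\), so \(\mathrm{id}\in B\). As \(N\) is connected, \(B\) is spanned by the tangent spaces of the image of \(N\) at finitely many points \(h_1',\dots,h_m'\). Thus the image of \((h_1,\dots,h_m)\mapsto\sum(h_i-h_i')\) is a neighbourhood of \(0\) in \(B\). Hence for \(0\leq\lambda\leq1\) the operator \(\lambda\,\mathrm{id}\) is a sum of boundedly many operators \(\pm h\). The claim now follows from Carath\'eodory's theorem.

By (F3), each \(h\in N\) is the commutator of some \(h_1,h_2\in N\). Choose \(e^{X_i}h_i\in A\) with \(X_i=O(\rho)\). Their commutator is \(e^{X_h}h+O(\rho^2)\), where
\[
X_h=(X_1-h_1h_2h_1^{-1}\cdot X_1)+(h_1\cdot X_2-h\cdot X_2)\in V.
\]
Apply Lemma \ref{Average}. By its first formula the vectors \(Z_{h,h'}\) are cheap, and hence so are their means \(Z_h\). By its second formula we can take \(u=e^Y\). \done

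\subsection{Products of paths}
Starting from a fixed \(\rho\), Lemma \ref{Newton} reaches the accuracy \(\eta\) at the cost of a power of \(\log(1/\eta)\). To avoid this loss we need a uniform version of Yamabe's theorem on arcwise connected subgroups \cite{Ya}. We follow Goto's proof of that theorem \cite{Go2}, after a rescaling by iterated brackets in the spirit of \cite{NSW}.

From here to the end of Section 5 we work with sequences indexed by \(\nu\in\mathbb N\), and we mostly suppress the index. We fix a free ultrafilter on \(\mathbb N\). Limits and the symbols \(O\), \(o\) refer to it, and statements about sequences are meant for a set of indices belonging to it. The limit of a bounded sequence of sets is the Hausdorff limit. It consists of the limits of sequences of their elements.

Let \(\kappa=\kappa(d)>0\) be small. Let \(Q=-Q\) be a sequence of compact subsets of \(\fk b=\{X\in\fk g:\|X\|\leq\kappa/10\}\). Let \(\fk l_\nu\) be the Lie algebra generated by \(Q\), and let \(P\) be the closed convex hull of \(\kappa^{-1}Q\) and all iterated brackets of its elements. Then \(P\) is the unit ball of a norm \(|\cdot|\) on \(\fk l_\nu\) with
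\[
\|X\|\leq|X|,\qquad|[X,Y]|\leq|X||Y|,\qquad|X|\leq\kappa\ \text{ for }X\in Q.
\]
We identify \(\fk l_\nu\) with a fixed space \(\R^m\) by means of an Auerbach basis. The norms and brackets then converge, and their limits define a normed Lie algebra \(\fk l\). If a sequence \(X\) is bounded in \(|\cdot|\), we write \(\bar X\) for its limit in \(\fk l\), and similarly for sets. The notation \(\lim X\) is kept for the limit in \(\fk g\). The map \(\iota:\fk l\to\fk g\), \(\iota(\bar X)=\lim X\), is a homomorphism.

\begin{lem}\label{Generate}
The set \(\bar Q\) generates \(\fk l\).
\end{lem}
\textit{Proof.} A product of \(j\) operators \(\ad X\), \(X\in\kappa^{-1}Q\), has spectral radius at most \(5^{-j}\), as one sees with the norm \(\|\cdot\|\). This passes to the limit. By (F4), applied in \(\fk l\) with \(b=2/9\), there is a fixed \(J\) such that all products of \(J\) of these operators have norm at most \(4^{-J}\) on \((\fk l_\nu,|\cdot|)\).

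By the Jacobi identity, an iterated bracket of \(j\) elements of \(\kappa^{-1}Q\) is a sum of at most \(2^j\) terms \(\pm\ad X_1\cdots\ad X_{j-1}X_j\). Its norm is thus at most \(2^j4^{J-j}\), which is at most \(\frac12\) for \(j>2J\). So \(P\) is the convex hull of the brackets of length at most \(2J\). Now use Carath\'eodory's theorem and pass to the limit. \done

\begin{lem}\label{Yamabe}
Let \(\Gamma=-\Gamma\subseteq Q\) be a sequence of path-connected sets containing \(0\), such that \(\bar\Gamma\) generates \(\fk l\). Then \(\exp P\subseteq(\exp\Gamma)^{O(1)}\).
\end{lem}
\textit{Proof.} On a ball whose radius is an absolute constant, the Baker--Campbell--Hausdorff products \(*\) of \(\fk l_\nu\) converge uniformly to that of \(\fk l\), and they are \(2\)-Lipschitz in each variable. Since \(\kappa\) is small, all products below are taken in this ball.

Call a sequence \(f\) of continuous maps into \(\fk l_\nu\) admissible if \(\exp f\) has values in \((\exp\Gamma)^{O(1)}\). Integer multiples and \(*\)-products of admissible maps are admissible. Call a compact subset of \(\fk l\) reachable if for every \(\eps>0\) there is an admissible \(f\) on it with \(|f(X)-X|\leq\eps\). If the set contains \(0\), we can arrange \(f(0)=0\) near the origin by multiplying with \(-f(0)\). Let \(\fk h\) be the set of \(X\in\fk l\) for which the segment from \(0\) to \(X\) is reachable. It is closed under real multiples. We have the following criterion.

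\smallskip
(\(\ast\)) \emph{Let \(|X|=1\). Suppose that for every \(\eps>0\) there is an admissible path \(\gamma\) on \([0,1]\) with \(\gamma(0)=0\) and \(|\gamma|\leq\eps\), such that \(Z=\overline{\gamma(1)}\) is nonzero and \(|Z/|Z|-X|\leq\eps\). Then \(X\in\fk h\).}
\smallskip

Indeed, write \(\tau\in[0,\kappa]\) as \((j+t)|Z|\) with an integer \(j\) and \(0\leq t\leq1\), and put \(f(\tau X)=(j\gamma(1))*\gamma(t)\). This map is continuous and admissible, and \(f(\tau X)=\tau X+O(\eps)\).

For \(X,Y\in\fk h\), the paths \(tX*tY\) and \(tX*tY*(-tX)*(-tY)\) can be approximated arbitrarily well, for small \(t\), by admissible ones. So (\(\ast\)) shows that \(\fk h\) is a subalgebra. Coordinates of the second kind \(t_1X_1*\dots*t_jX_j\) show that a neighbourhood of \(0\) in \(\fk h\) is reachable. Taking integer multiples, we see that every ball of \(\fk h\) is reachable.

Suppose that \(\bar\Gamma\not\subseteq\fk h\). For each small \(\lambda>0\) there is a sequence of paths \(\gamma\) in \(\Gamma\), starting at \(0\), with \(\dist(\gamma(t),\fk h)\leq\lambda\) and with equality at \(t=1\). Let \(\pi:\fk l\to\fk h\) be a linear projection of norm at most \(\dim\fk g\), and form \(\gamma'=(-\pi\gamma)*\gamma\) in \(\fk l\). Then \(|\gamma'|=O(\lambda)\). Also \(\dist(\gamma'(1),\fk h)\geq\lambda/2\), because multiplication by \(\pi\gamma(1)\) preserves \(\fk h\). Since balls of \(\fk h\) are reachable, \(\gamma'\) can be approximated arbitrarily well by admissible paths starting at \(0\). Letting \(\lambda\to0\) along a suitable sequence, we obtain from (\(\ast\)) a unit vector of \(\fk h\) at positive distance from \(\fk h\). This is absurd.

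Hence \(\fk h=\fk l\), and on the ball of radius \(3\) there is an admissible \(f\) with \(|f(X)-X|\leq1\). By Brouwer's theorem its image contains the ball of radius \(2\), and therefore \(P\). \done

\begin{lem}\label{Levi}
Let \(\Gamma=-\Gamma\subseteq\fk b\) be a sequence of compact path-connected sets containing \(0\), such that the span of \(\lim\Gamma\) contains \(\fk n\). Then \(uNu^{-1}\subseteq(\exp\Gamma)^{O(1)}\) for some \(u\to I\).
\end{lem}
\textit{Proof.} Take \(Q=\Gamma\). The image of \(\iota\) contains \(\fk n\), so Levi's theorem gives a homomorphism \(\sigma:\fk n\to\fk l\) with \(\iota\sigma=\mathrm{id}\). By (F5) there are homomorphisms \(\sigma_\nu:\fk n\to\fk l_\nu\) converging to \(\sigma\). As maps into \(\fk g\) they converge to the inclusion. So, again by (F5), \(\sigma_\nu(X)=u\cdot X\) with \(u\to I\). Since \(N\) is the exponential of a bounded subset of \(\fk n\), we get \(uNu^{-1}\subseteq(\exp P)^{O(1)}\). Now apply Lemmas \ref{Generate} and \ref{Yamabe}. \done

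Let \((Y_\alpha)\) be an orthonormal basis of \(\fk n\) and put \(v_N=\sum Y_\alpha\otimes Y_\alpha\in\fk g\otimes\fk g\). The stabilizer of \(v_N\) is the normalizer of \(N\). We show that a barycentre of nearby conjugates of \(N\) lies in a bounded product of them.

\begin{lem}\label{Bary}
Let \(a_1,\dots,a_m\) be sequences in \(G\) whose limits normalize \(N\), and let \(\lambda_1,\dots,\lambda_m\geq0\) be sequences with sum \(1\). If \(v_N\) is the point of \(Gv_N\) nearest to \(\sum\lambda_ia_iv_N\), then \(N\subseteq\big(\bigcup_ia_iNa_i^{-1}\big)^{O(1)}\).
\end{lem}
\textit{Proof.} Multiplying on the right by elements of the normalizer, we may assume \(a_i=e^{X_i}\), where \(X_i\to0\) is orthogonal to the centralizer of \(\fk n\). This centralizer is the kernel of the symmetric operator \(\Omega=\sum(\ad Y_\alpha)^2\). Hence there is a fixed polynomial \(\phi\) with
\begin{equation}\label{cas}
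X_i=\phi(\Omega)\Omega X_i.
\end{equation}
By hypothesis \(\sum\lambda_ia_iv_N\) is orthogonal to \(Zv_N\) for all \(Z\in\fk g\). By the invariance of the scalar product this reads
\begin{equation}\label{crit}
\sum_{i,\alpha,\beta}\lambda_i\,\langle Y_\alpha,a_i\cdot Y_\beta\rangle\,[Y_\alpha,a_i\cdot Y_\beta]=0.
\end{equation}

Put \(\Gamma=\fk b\cap\bigcup_ia_i\cdot\fk n\) and \(Q=\Gamma\cup(\fk b\cap\fk n)\cup\{\pm X_1,\dots,\pm X_m\}\). Let \(\fk l'\) be the subalgebra generated by \(\bar\Gamma\). By Lemma \ref{Yamabe} it suffices to prove \(\fk l'=\fk l\). The constant sequences embed \(\fk n\) in \(\fk l\), and \(\fk l'\) is generated by the algebras \(e^{\ad\bar X_i}\fk n\). The ideal \(\fk u=\ker\iota\) contains the \(\bar X_i\). For \(\bar X\in\fk u\) the eigenvalues of \(\ad X\) tend to \(0\), so \(\fk u\) is nilpotent by Engel's theorem. A subalgebra of \(\fk u\) which maps onto \(\fk u/[\fk u,\fk u]\) therefore equals \(\fk u\). Thus it is enough to prove \(\fk l'=\fk l\) modulo \([\fk u,\fk u]\), and we compute in this quotient.

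There \(e^{\ad\bar X_i}Y=Y+[\bar X_i,Y]\) for \(Y\in\fk n\). The scalar products in (\ref{crit}) tend to \(\delta_{\alpha\beta}\), so with \(\mu_i=\lim\lambda_i\) the limit of (\ref{crit}) is \(\Omega\sum\mu_i\bar X_i=0\). By (\ref{cas}), \(\sum\mu_i\bar X_i=0\). Hence \(Y=\sum\mu_i(Y+[\bar X_i,Y])\in\fk l'\) for all \(Y\in\fk n\). Then \([\bar X_i,\fk n]\subseteq\fk l'\), and (\ref{cas}) gives \(\bar X_i\in\fk l'\). So \(\bar Q\subseteq\fk l'\), and Lemma \ref{Generate} completes the proof. \done

\section{Dirichlet's theorem for the orthogonal group}
Suppose that Theorem \ref{Dirichlet} fails for some \(\theta\), and choose a counterexample \((S_\nu,\eta_\nu)\) for each \(c=\nu\). Then \(\eta\to0\), since \(H=G\) works when \(\nu\eta\geq2\). We replace \(S\) by a symmetric \(\theta/2\)-dense subset of bounded cardinality.

Call a sequence of subsets of \(G\) \emph{available} if it is contained in \([S^{O(n)}]_{O(\eta)}\). Let \(M\) be the closed subgroup generated by \(\lim S^n\), and let \(N\) be its semisimple part. These groups do not depend on \(\nu\), and the limit of an available sequence lies in \(M\). We shall reach a contradiction by finding
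\begin{equation}\label{goal}
\text{an available sequence of closed subgroups }H\text{ with }S\subseteq[H]_{o(1)}.
\end{equation}
Conjugating \(S\) by a sequence tending to \(I\) changes neither this task nor \(M\).

\subsection{The semisimple part}
\begin{prop}\label{Semi}
After such a conjugation, \(N\) is available and \(S\subseteq[M]_{o(1/n)}\).
\end{prop}
\textit{Proof.} \emph{Step 1.} Put \(\rho=\eta^{1/d^2}\). In this proof a path is a sequence of continuous paths in \([S^{O(n)}]_{O(\rho)}\) starting at \(I\). The limits of the endpoints of paths form a group. Its closure \(M_1\) is a normal subgroup of \(M\). We show that \(N\subseteq M_1\).

A \(\rho\)-separated subset of \(G\) has \(O(\eta^{-1/2})\) elements. So \(S^{l+1}\subseteq[S^l]_\rho\) for some \(1\leq l=O(\eta^{-1/2})\). Given \(s_1,\dots,s_n\in S\), put \(a_0=I\) and choose \(a_j\in S^l\) within \(\rho\) of \(a_{j-1}s_j\). Consecutive elements \(s_1\cdots s_ja_j^{-1}\in S^{2n}\) have distance at most \(\rho\), so they can be joined to a path. Thus \(s_1\cdots s_n\) is the endpoint of a path times an element of \(S^l\). It follows that \(M=M_1M_2\), where \(M_2\) is the closed subgroup generated by \(\lim S^l\).

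Let \(N_2\) be the semisimple part of \(M_2\). For each small fixed \(\rho_0>0\) we have \(N_2\subseteq[S^{O(l)}]_{\rho_0}\). Apply Lemma \ref{Newton} with \(j=O(\log\log(1/\eta))\). Since \(l(\log(1/\eta))^{O(1)}=o(n)\), we get \(uN_2u^{-1}\subseteq[S^n]_\eta\) with \(\|u-I\|\leq2c(N_2)\rho_0\). This group is path-connected, so its limit lies in \(M_1\). Letting \(\rho_0\to0\) gives \(N_2\subseteq M_1\). Hence the Lie algebra of \(M/M_1\) is abelian, and \(N\subseteq M_1\).

\emph{Step 2.} If \(\gamma\) is a path and \(a\in S^{O(n)}\) satisfies \(\|a-I\|\leq\kappa/40\), then \(a\gamma a^{-1}\gamma^{-1}\) is a path whose logarithm lies in \(\fk b\). Consider the span of the limits of the endpoints of all these logarithms. By Step 1 and continuity it contains \(\log(aba^{-1}b^{-1})\) for all \(a,b\in N\) near \(I\). Hence it contains \([\fk n,\fk n]=\fk n\). Finitely many paths suffice for this. Let \(\Gamma\) be the union of their logarithms and the negatives of these.

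By Lemma \ref{Levi}, after a conjugation we have \(N\subseteq[S^{O(n)}]_{O(\rho)}\). Now apply Lemma \ref{Newton} with a fixed \(j\) such that \(2^j>d^2\). After another conjugation \(N\) is available.

\emph{Step 3.} Let \(G_1\supseteq M\) be the normalizer of \(N\). Since \(S^n\subseteq[G_1]_{o(1)}\), Lemma \ref{Escape} applies to the pair \(G_1\subseteq G\) and the vector \(v_N\). It gives \(u\to I\) with \(u^{-1}Su\subseteq[G_1]_{o(1/n)}\), such that \(v_N\) is the point of its orbit nearest to a convex combination of points \(u^{-1}a_iv_N\), \(a_i\in S^n\). By Carath\'eodory's theorem boundedly many \(a_i\) suffice. Replace \(S\) by \(u^{-1}Su\). The groups \(u^{-1}a_iNa_i^{-1}u\) are available for the new \(S\), and by Lemma \ref{Bary} so is \(N\).

Finally, choose a symmetric \(S'\subseteq G_1\) at Hausdorff distance \(o(1/n)\) from \(S\). Then \(S'^n\subseteq[M]_{o(1)}\). By (F2) and Lemma \ref{Escape}, conjugation by a sequence in \(G_1\) tending to \(I\) moves \(S'\), and hence \(S\), into \([M]_{o(1/n)}\). This conjugation preserves \(N\). \done

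\subsection{The abelian part}
For each \(s\in S\) choose \(s'\in M\) with \(s'=s+o(1/n)\). By a \emph{word} we mean a sequence obtained by evaluating a fixed group word in these boundedly many elements \(s'\). Every word lies within \(O(1/n)\) of \(S^{O(1)}\). The components of \(M\) which contain a word form an open subgroup containing \(\lim S^n\). So every component contains a word.

Let \(\mathcal D\) be the family of available sequences of closed subgroups \(D\) with \(N\subseteq D\subseteq M^0\). It contains \(N\), and it is closed under products and under conjugation by words. Call a word \(t\in M^0\) \emph{tame} if \(t\in[D]_{O(\eta)}\) for some \(D\in\mathcal D\). The tame words form a group.

\begin{lem}\label{Tame}
Let \(t\in M^0\) be a word. If \(t^q\in[D]_{O(\eta)}\) for some \(D\in\mathcal D\) and some \(1\leq q=O(\eta^{1-r})\), then \(t\) is tame. In particular, \(t\) is tame if a fixed nonzero power of \(t\) is tame.
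\end{lem}
\textit{Proof.} We have \(t^q\in e^XD\) with \(X=O(\eta)\) in the centre of \(\fk m\). Then \(\bigcup_{0\leq j<q}t^je^{-jX/q}D\) is a closed subgroup containing \(te^{-X/q}\). It is available, since \(t^j\) lies within \(O(q/n)=O(\eta)\) of \(S^{O(q)}\). \done

\begin{lem}\label{AllTame}
If all words in \(M^0\) are tame, then (\ref{goal}) holds.
\end{lem}
\textit{Proof.} Choose a word \(a_f\) in each component \(f\in M/M^0\). There is \(D\in\mathcal D\) such that \([D]_{O(\eta)}\) contains the finitely many words \(a_fa_{f'}a_{ff'}^{-1}\) and \(s'a_f^{-1}\), where \(s'\in f\). Choose such a \(D\) of maximal dimension. Replacing it by the product of its conjugates under the \(a_f\), we may assume that \(D\) is normal in \(M\).

Let \(\fk e\) be the orthogonal complement of the Lie algebra of \(D\) in \(\fk m\). It is central in \(\fk m\) and invariant under \(M\). If \(X\in\fk e\), \(X=O(\eta)\) and \(e^X\in D\), then \(X=0\). For otherwise \(\{e^{\tau X}:0\leq\tau\leq1\}D\) would be a member of \(\mathcal D\) of larger dimension.

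Write \(a_fa_{f'}\in e^{X(f,f')}a_{ff'}D\) with \(X(f,f')=O(\eta)\) in \(\fk e\). Associativity and the preceding remark give
\[
X(f,f')+X(ff',f'')=f\cdot X(f',f'')+X(f,f'f'').
\]
Let \(Y_f\) be the mean of \(X(f,\cdot)\). Averaging over \(f''\) yields \(X(f,f')+Y_{ff'}=f\cdot Y_{f'}+Y_f\). Therefore \(H=\bigcup_fe^{-Y_f}a_fD\) is a closed subgroup. It is available, and \(S\subseteq[H]_{O(\eta)}\). \done

\subsection{The case of a maximal torus}
We may now assume that some word \(t\in M^0\) is not tame. By (F1) and Lemma \ref{Tame}, \(\dim M^0/N\geq r\). So the centre of \(M^0\) contains a maximal torus \(T\) of \(G\), and hence \(M^0=T\).

\begin{lem}\label{Scalar}
Every element of \(M\) acts on \(T\), by conjugation, as the identity or as the inversion.
\end{lem}
\textit{Proof.} Call a fixed character \(\chi\) of \(T\) slow for a word \(x\in T\) if \(\chi(x)=1+o(\eta^{r-1})\). Let \(\chi_1,\dots,\chi_d\) be the weights of \(T\) on \(\mathbb C^d\), which are distinct, and put \(\Phi=\{\chi_i/\chi_j:i\neq j\}\). A word \(x\in T\) is tame in each of the following cases.

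(a) \emph{\(x\) lies in a fixed proper subtorus.} This follows from (F1) and Lemma \ref{Tame}.

(b) \emph{Two independent characters are slow for \(x\).} Then \(x\) lies within \(o(\eta^{r-1})\) of their common kernel, which has dimension \(r-2\). By (F1), \(x^q=I+O(\eta)\) for some \(1\leq q=O(\eta^{2-r})\), and Lemma \ref{Tame} applies.

(c) \emph{No element of \(\Phi\) is slow for \(x\).} Then the gaps between the eigenvalues of \(x\) are at least a constant times \(\eta^{r-1}\). Take \(y\in S^{O(1)}\) with \(y=x+O(\eta^r)\). Both matrices are normal, so the eigenprojections of \(y\) are within \(O(\eta)\) of those of \(x\). Let \(z\in T\) have the eigenprojections of \(x\) and the corresponding eigenvalues of \(y\). Then \(z^j=y^j+O(\eta)\) uniformly in \(j\). By (F1), \(z^q=e^X\) with \(1\leq q=O(n)\) and \(X=O(\eta)\) in \(\fk t\). The finite group generated by \(ze^{-X/q}\) is available, and \(x\) lies within \(O(\eta)\) of it.

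Let \(a\) be any word and put \(t_j=t^jata^{-1}\). At most one \(t_j\) is tame, since \(t_it_j^{-1}=t^{i-j}\). By (c), some \(\chi\in\Phi\) is slow for two of them, say \(t_i\) and \(t_j\). Then the nontrivial character \(\psi=\chi^{i-j}\) is slow for \(t\) and for \(ata^{-1}\). By (b), \(\psi\) and \(x\mapsto\psi(axa^{-1})\) are dependent. The action of \(a\) on \(\fk t\) has finite order, so it has an eigenvalue \(\epsilon=\pm1\).

The automorphism \(\tau(x)=ax^\epsilon a^{-1}\) of \(T\) thus has the eigenvalue \(1\) and some finite order \(m\). Suppose that \(\tau\neq\mathrm{id}\). Then none of the endomorphisms \(x\mapsto\prod_{j=0}^{m-1}\tau^j(x)\) and \(x\mapsto x\,\tau^j(x)^{-1}\), \(0\leq j<m\), is onto. By (a) their values at \(t\) are tame. But the product of these values is \(t^m\), which is not tame. Hence \(\tau=\mathrm{id}\). \done

\noindent\textit{End of the proof of Theorem \ref{Dirichlet}.} The centralizer of \(T\) in \(G\) is \(T\cup-T\). An element which inverts \(T\) acts as a reflection on each of the \(r\) planes of \(T\), so it is an involution. Put \(M^+=M\cap(T\cup-T)\). There is a word \(x\in M^+\) which generates \(M^+/T\) and whose square is not tame. Indeed, take \(x=t\) if \(M^+=T\). Otherwise take a word \(x_0\in M^+\setminus T\); then one of \(x_0\) and \(x_0t\) will do.

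We look for \(h=x+O(1/n)\) such that \(\{h^j:0\leq j\leq q\}\) is available whenever \(q=O(n)\). If \(M=M^+\), any \(h\in S^{O(1)}\) with \(h=x+O(1/n)\) serves.

If \(M\neq M^+\), write \(x\) as a product of two words in \(M\setminus M^+\). They are involutions. So there are \(a,b\in S^{O(1)}\) such that \(ba\), \(a^2\) and \(b^2\) are within \(O(1/n)\) of \(x\), \(I\) and \(I\), and such that \(\lim a\notin M^+\). With \(X=\frac12\log a^2\) and \(Y=\frac12\log b^2\) we have
\[
a^{\pm1}=e^{\pm X}\alpha,\qquad b^{\pm1}=e^{\pm Y}\beta,\qquad\alpha^2=\beta^2=I.
\]
Put \(h=\beta\alpha\). For any signs \(\epsilon_i\),
\[
b^{\epsilon_1}a^{\epsilon_2}\cdots b^{\epsilon_{2j-1}}a^{\epsilon_{2j}}=e^{\epsilon_1Z_1}\cdots e^{\epsilon_{2j}Z_{2j}}h^j,
\]
where the \(Z_i=O(1/n)\) are conjugates of \(X\) and \(Y\) which do not depend on the signs. By (F6) we can choose the signs so that all partial sums \(\Sigma_i=\epsilon_1Z_1+\dots+\epsilon_iZ_i\) are \(O(1/n)\). Then \(e^{\Sigma_{i-1}}e^{\epsilon_iZ_i}=e^{\Sigma_i}+O(n^{-2})\), so the product above is \(h^j+O(1/n+j/n^2)\). Thus \(h\) is as required. In addition, the available involution \(\alpha\) inverts \(h\).

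In both cases \(h^2\) lies in a conjugate of \(T\). By (F1) there is \(1\leq q=O(n)\) with \(\|h^q-I\|\leq\eta\). Let \(Z\) be the finite group generated by \(h_1=h\exp(-\frac1q\log h^q)\). Put \(H=Z\) if \(M=M^+\), and \(H=Z\cup Z\alpha\) otherwise. This is an available sequence of groups.

We claim that \(\lim Z\supseteq T\). Conjugate the group generated by \(h_1^2\) to a subgroup \(Z'\) of \(T\). Suppose that \(\lim Z'\neq T\). Then a fixed nontrivial character is uniformly close to \(1\) on the group \(Z'\), and hence trivial on it. By (F1), applied in its kernel, \(h_1^{2q'}=I+O(\eta)\) for some \(1\leq q'=O(\eta^{1-r})\). For \(j=\min(q,2q')\) we get \(h^j=I+O(\eta)\), and therefore \(x^{2j}=I+O(\eta+j/n)=I+O(\eta)\). By Lemma \ref{Tame}, \(x^2\) is tame, contrary to its choice. So \(\lim Z\subseteq M\) contains an \(r\)-dimensional torus, which must be \(T\).

The group \(\lim H\) also contains \(\lim x\), and it contains \(\lim\alpha\) if \(M\neq M^+\). Hence \(\lim H=M\), and (\ref{goal}) holds. \done

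\section{Extremal cases}
In this section we prove Theorem \ref{Sharp}. Since \(w_k\) and \(\delta_k\) decrease in \(k\), one family of bodies for each inequality will serve for all \(k\).

\subsection{An extremal case for the upper bound}
\begin{lem}\label{Slice}
Fix a convex body \(C_0\) with \(B_2^d\subseteq C_0\subseteq dB_2^d\). If \(d_H(D,C_0)\leq\lambda\) and \(\lambda\) is small, then there is an affine map \(T=I+O(\lambda)\) with \(\Sym(TD)\subseteq\Sym(C_0)\).
\end{lem}
\textit{Proof.} Put \(K=\tilde C_0\) and \(M=\Sym(K)\). We have \(\dist(U,M)=O(d_H(UK,K))\) on \(G\). For otherwise there would be nonzero \(X_j\to0\), orthogonal to \(\fk m\), with \(d_H(e^{X_j}K,K)=o(\|X_j\|)\). Taking powers, we would get \(e^{\tau X}K=K\) for all \(\tau\) and any limit point \(X\) of \(X_j/\|X_j\|\), although \(X\notin\fk m\).

Since \(d_H(\tilde D,K)=O(\lambda)\), the group \(S=\Sym(\tilde D)\) lies in \([M]_{O(\lambda)}\). Lemma \ref{Escape} with \(n\to\infty\) gives \(u=I+O(\lambda)\) with \(u^{-1}Su\subseteq M\). Take \(Tx=g(C_0)+A_{C_0}u^{-1}A_D^{-1}(x-g(D))\). \done

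Write \(\R^d=\mathbb C^r\) if \(d\) is even and \(\R^d=\mathbb C^r\times\R\) if \(d\) is odd, with coordinates \(z_1,\dots,z_r\) and \(y\). Let \(\mathbb T\) be the set where all coordinates have modulus \(1\). It is a group under coordinatewise multiplication, and it lies on the sphere of radius \(R=\lceil d/2\rceil^{1/2}<d\). Put \(C_0=\conv\mathbb T\). The extreme points of the polar body of \(C_0\) form \(r\) circles, together with two points if \(d\) is odd. So the symmetries of \(C_0\) permute, rotate and conjugate the \(z_j\) and may change the sign of \(y\). In particular they permute the characters of \(\mathbb T\) up to factors of modulus \(1\).

Let \(m\) be a large odd integer. Define \(U\in O(d)\) by \(z_j\mapsto-e^{\pi i/m^j}z_j\) and \(y\mapsto-y\). Then \(\|Ux-x\|\geq\|x\|\) for all \(x\). Consider the characters
\[
\gamma_1=z_1^m,\qquad\gamma_j=z_j^m\bar z_{j-1}\ \ (2\leq j\leq r),\qquad\gamma_{r+1}=\begin{cases}z_r^2&d\text{ even},\\ z_ry&d\text{ odd}.\end{cases}
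\]
Their common kernel is trivial, because on it \(z_r^{m^r}=z_r^2=1\) and \(m\) is odd. The first \(r\) of them are \(U\)-invariant, and \(\gamma_{r+1}\circ U=\gamma_{r+1}+O(m^{-r})\). Put \(\chi_1=\gamma_1\) and \(\chi_j=\gamma_j\gamma_1^{4^j}\) for \(j\geq2\). These also have trivial common kernel. The characters \(\chi_j^{\pm1}\), \(\chi_j^{\pm2}\) have distinct degrees in \(z_1\), all of modulus at least \(m\). Let
\[
f=c+\sum_{j=1}^{r+1}\big(2j\,\mathrm{Re}\,\chi_j+(2j+1)\,\mathrm{Im}\,\chi_j^2\big),
\]
where \(c=c(d)\) makes \(f\) nonnegative. Then \(f\) is bounded and \(O(m)\)-Lipschitz, and \(f\circ U=f+O(m^{-r})\). For a small \(\beta=\beta(d)>0\) put
\[
\lambda=\beta m^{-2},\qquad C=\conv\{(1+\lambda f(t))\,t:t\in\mathbb T\}.
\]
We have \(B_2^d\subseteq C\subseteq dB_2^d\).

\begin{prop}
We have \(w_0(C)=O(m^{-r-2})\) and \(\delta_{d-1}(C)\geq\beta^2m^{-2}\).
\end{prop}
\textit{Proof.} If \(\Lip(p-g)\leq1\) and \(v=p(C)-g(C)\), then
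\[
\|v\|\leq\|Uv-v\|\leq d_H(UC,C)=O(m^{-r-2}).
\]

For the second claim let \(d_H(D,C)\leq\beta\lambda\). We show that \(\Sym(D)\) is trivial. The constants below do not depend on \(\beta\) or \(m\). By Lemma \ref{Slice} there is an affine map \(T=I+\lambda\Lambda\), \(\Lambda=O(1)\), with \(H=\Sym(TD)\subseteq\Sym(C_0)\). Put \(q(t)=R^{-2}\langle\Lambda t,t\rangle\). For \(t,t'\in\mathbb T\),
\[
\big\langle T\big((1+\lambda f(t'))t'\big),t\big\rangle=R^2\big(1+\lambda(f+q)(t)\big)-\tfrac12\|t-t'\|^2+O\big(\lambda m\|t-t'\|+\lambda^2\big).
\]
Maximize over \(t'\) and use \(\lambda^2m^2=\beta\lambda\). We find that on \(\mathbb T\) the support function of \(TD\) equals \(R^2(1+\lambda(f+q))+O(\beta\lambda)\). Hence \((f+q)\circ V=f+q+O(\beta)\) for \(V\in H\). Both \(q\) and \(q\circ V\) are polynomials of degree at most \(2\). So the Fourier coefficients of \(f\circ V\) and of \(f\) at \(\chi_j\) and \(\chi_j^2\) differ by \(O(\beta)\).

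Among the nontrivial characters, only \(\chi_j^{\pm1}\) occur in \(f\) with a coefficient of modulus close to \(j\). For small \(\beta\) this forces \(\chi_j\circ V=\omega_j(V)\chi_j^{\pm1}\) with \(\omega_j(V)=1+O(\beta)\). The exponent \(-1\) is impossible, since the coefficients of \(f\) at \(\chi_j^2\) and \(\chi_j^{-2}\) are opposite. Thus \(\omega_j\) is a homomorphism from \(H\) to the circle with values near \(1\), and so it is trivial. As the \(\chi_j\) separate the points of \(\mathbb T\), the group \(H\) is trivial. \done

For every \(k<d\) we obtain \(\delta_k(C)\geq c'w_k(C)^{2/(r+2)}\) with \(c'=c'(d)>0\). Moreover \(w_k(C)\to0\) as \(m\to\infty\), and \(w_k(C)>0\) by Theorem \ref{Main}. This proves Theorem \ref{Sharp} for the upper bound.

\subsection{An extremal case for the lower bound}
Let \(\Delta\) be a regular simplex circumscribed about \(B_2^d\), with barycentric coordinates \(x_1,\dots,x_{d+1}\). For small \(t>0\) put
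\[
C_t=\{x\in\Delta:x_j\leq1-jt\text{ for all }j\}.
\]
Since \(\fk F_d(\Delta)\) is a point, \(\delta_0(C_t)=O(t)\).

Suppose that \(U_t\in G\) and \(d_H(U_t\tilde C_t,\tilde C_t)=o(t)\) along a sequence \(t\to0\). The corresponding affine maps \(V_t\) satisfy \(d_H(V_tC_t,C_t)=o(t)\). Along a subsequence they converge to some \(V\in\Sym(\Delta)\). Near the centres of the facets of \(\Delta\), the bodies \(C_t\) and \(V_tC_t\) coincide with \(\Delta\) and \(V_t\Delta\). So the facet hyperplanes of these two simplices are \(o(t)\)-close, and \(V_t=V+o(t)\). Then \(d_H(VC_t,C_t)=o(t)\). Since the vertices are truncated at different depths, \(V=I\). Therefore \(U_t\to I\).

It follows that for some \(c>0\) and all small \(t\), the body \(C_t\) satisfies the hypothesis of Lemma \ref{Points} with \(E=\R^d\) and \(\eps=ct\). Hence \(w_{d-1}(C_t)\) is at least a constant times \(t\). By Theorem \ref{Main}, \(w_k(C_t)\) and \(\delta_k(C_t)\) are both of order \(t\) for every \(k<d\). This completes the proof of Theorem \ref{Sharp}. \done

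\begin{thebibliography}{99}
\bibitem{BG} I. B\'ar\'any and V. S. Grinberg, \emph{On some combinatorial questions in finite-dimensional spaces}, Linear Algebra Appl. 41 (1981), 1--9.
\bibitem{BW} M. A. Berger and Y. Wang, \emph{Bounded semigroups of matrices}, Linear Algebra Appl. 166 (1992), 21--27.
\bibitem{Br} G. E. Bredon, \emph{Introduction to compact transformation groups}, Academic Press, 1972.
\bibitem{CSS} M. Crainic, F. Sch\"atz and I. Struchiner, \emph{A survey on stability and rigidity results for Lie algebras}, Indag. Math. 25 (2014); arXiv:1307.7979.
\bibitem{DN} C. M. Dawson and M. A. Nielsen, \emph{The Solovay--Kitaev algorithm}, Quantum Inf. Comput. 6 (2006), 81--95.
\bibitem{Go1} M. Goto, \emph{A theorem on compact semi-simple groups}, J. Math. Soc. Japan 1 (1949), 270--272.
\bibitem{Go2} M. Goto, \emph{On an arcwise connected subgroup of a Lie group}, Proc. Amer. Math. Soc. 20 (1969), 157--162.
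\bibitem{GKR} K. Grove, H. Karcher and E. A. Ruh, \emph{Group actions and curvature}, Invent. Math. 23 (1974), 31--48.
\bibitem{Gr} B. Gr\"unbaum, \emph{Measures of symmetry for convex sets}, Proc. Sympos. Pure Math. 7 (1963), 233--270.
\bibitem{Iu} I. Iurchenko, \emph{Affine invariant points and new constructions}, arXiv:1608.06657.
\bibitem{JP1} N. Jonard-P\'erez, \emph{A short proof of Gr\"unbaum's conjecture about affine invariant points}, arXiv:1602.06560.
\bibitem{JP2} N. Jonard-P\'erez, \emph{Some generalizations on affine invariant points}, arXiv:2006.14053.
\bibitem{Ka} D. Kazhdan, \emph{On \(\eps\)-representations}, Israel J. Math. 43 (1982), 315--323.
\bibitem{Ku} P. Kuchment, \emph{On a problem concerning affine-invariant points of convex sets}, arXiv:1602.04377 (English translation).
\bibitem{MSW} M. Meyer, C. Sch\"utt and E. M. Werner, \emph{Affine invariant points}, Israel J. Math. 208 (2015); arXiv:1301.2606.
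\bibitem{Mo} O. Mordhorst, \emph{New results on affine invariant points}, Israel J. Math. 219 (2017); arXiv:1509.06023.
\bibitem{NSW} A. Nagel, E. M. Stein and S. Wainger, \emph{Balls and metrics defined by vector fields I}, Acta Math. 155 (1985), 103--147.
\bibitem{Sch} R. Schneider, \emph{Convex bodies: the Brunn--Minkowski theory}, 2nd ed., Cambridge University Press, 2014.
\bibitem{Ya} H. Yamabe, \emph{On an arcwise connected subgroup of a Lie group}, Osaka Math. J. 2 (1950), 13--14.
\end{thebibliography}

\end{document}
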